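\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tev}{Tev}
\DeclareMathOperator{\vTev}{vTev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Tevelev degrees of quadrics via isotropic Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every genus $g\ge1$ and every dimension $r\ge3$, exactly when the Gromov--Witten count of maps from a general pointed curve to a smooth quadric through general points equals the actual count. This happens if and only if the number of points is at least $g+T$, where $T$ is the largest dimension of an orthogonal Grassmannian $\mathrm{OG}(a,r+2)$ with $a^2\le g$. We also compute the actual count for $g+T-1$ points. As an application, we obtain the actual counts for all quadrics in genus at most three, with any number $n\ge5$ of points.
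\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be a complex projective manifold and let $(C,p_1,\dots,p_n)$ be a general pointed curve of genus $g$. The \emph{geometric Tevelev degree} of $X$ counts the maps $C\to X$ in a given class that send each $p_i$ to a prescribed general point. These numbers appear in the work of Bertram, Daskalopoulos and Wentworth~\cite{BDW}, and have been studied intensively since the papers \cite{Te,CPS}. Buch and Pandharipande~\cite{BP} expressed their Gromov--Witten counterparts, the \emph{virtual Tevelev degrees}, in terms of quantum cohomology.

The two counts can differ, and a basic problem is to decide when they agree. Lian and Pandharipande~\cite{LP} proved that they agree for homogeneous spaces once the degree is sufficiently large; see \cite{BLLRST} for other Fano manifolds. For $\bP^r$, they agree when $n\ge rg+r+2$ by Farkas--Lian~\cite{FL}, and Lian~\cite{L1} computed the geometric count in all degrees.

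In this paper we solve the problem for quadrics. For a quadric of dimension $r$, the obvious bound $rg$ on the dimension of the obstruction space leads to a sufficient condition on $n$ of order $rg$, as for $\bP^r$. The true threshold turns out to be $g$ plus a term bounded in terms of $r$.

\subsection{Tevelev degrees of quadrics}
Throughout, $g\ge1$, $r\ge3$ and $n\ge3$. Let $V$ be a vector space of dimension $r+2$ with a nondegenerate symmetric form $u\cdot v$, and let $Q=Q^r\subset\bP(V)$ be the quadric of isotropic lines. Fix general points $x_1,\dots,x_n\in Q$. One expects finitely many maps
\[
\varphi:C\to Q,\qquad \varphi(p_i)=x_i\quad(1\le i\le n),
\]
of degree $d=n+g-1$.

Let $\Tev_{g,n}(Q)$ be the number of isolated such maps, counted with multiplicity. For $n\ge g+1$, all of them are isolated and of multiplicity one~\cite{LP}. Let $\vTev_{g,n}(Q)$ be the degree of the virtual class of $\overline M_{g,n}(Q,d)$ over $\overline M_{g,n}\times Q^n$. By \cite{BP},
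\begin{equation}\label{eq:BP}
\vTev_{g,n}(Q^r)=\frac{(2r)^g+(-1)^d(2\delta_r)^g}{2},
\qquad
\delta_r=\begin{cases}1&r\text{ odd},\\2&r\text{ even}.\end{cases}
\end{equation}

\begin{definition}
For an integer $a\ge1$, we set
\[
o(a)=\frac{a(2r+3-3a)}{2},\qquad
T=T(g,r)=\max_{1\le a\le\sqrt g}o(a).
\]
\end{definition}

For $2a\le r+2$, the number $o(a)$ is the dimension of the variety $\mathrm{OG}(a,V)$ of isotropic $a$-dimensional subspaces. We have
\begin{equation}\label{eq:o}
o(1)=r,\qquad o(a+1)-o(a)=r-3a.
\end{equation}
Hence $T\ge r$, and every $a$ attaining the maximum satisfies $2a\le r+2$.

\begin{theorem}\label{thm:main}
We have $\Tev_{g,n}(Q)\le\vTev_{g,n}(Q)$, with equality if and only if
\[
n\ge g+T(g,r).
\]
In this range, the general fiber of $\overline M_{g,n}(Q,d)\to\overline M_{g,n}\times Q^n$ is finite and reduced, and consists of maps with smooth domain.
\end{theorem}

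The threshold is $g+r$ for $g\le3$. It is $g+\lfloor(r+1)(r+2)/6\rfloor$ for $g\ge\lceil r/3\rceil^2$.

\subsection{The first correction term}
Let $G^{a-1}_k$ be the variety of linear series of degree $k$ on $C$ with $a$ sections. Let $\cW$ be its universal bundle of rank $a$, defined using the Poincar\'e bundle that is trivial along a point of $C$. We write $w_1,\dots,w_a$ for the Chern roots of $\cW^\vee$, and $y$ for the hyperplane class of $Q^{r-2}$. Define
\begin{align*}
N_a&=\int_{G^{a-1}_{g-1}}\frac{\prod_{i\le j}(2-w_i-w_j)}{\prod_i(1-w_i)^{r+2}},\\
N'&=\int_{G^1_g\times Q^{r-2}}\frac{1-y}{\prod_{i=1}^2(1-w_i)(1-w_i-y)}.
\end{align*}
These integrals are explicit. By \cite{HT}, the integral over $G^{a-1}_k$ of a Schur polynomial $s_\lambda(w)$ of top degree is the number of standard tableaux of shape $\lambda+((g-k+a-1)^a)$.

\begin{theorem}\label{thm:correction}
Let $n=g+T-1$. Then
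\[
\Tev_{g,n}(Q)=\vTev_{g,n}(Q)-\sum_{\substack{1\le a\le\sqrt g\\ o(a)=T}}N_a-\epsilon\, nN',
\]
where $\epsilon=1$ if $T=r$ and $g\ge2$, and $\epsilon=0$ otherwise.
\end{theorem}

For example, take $Q^4=\mathrm{Gr}(2,4)$ and $g=4$. The virtual count is enumerative exactly when $n\ge9$. For $n=8$ it equals $1920$, while the actual count is $1904$.

\begin{corollary}\label{cor:low}
Let $g\le3$ and $n\ge5$. If $r<n-2$, then $\Tev_{g,n}(Q^r)$ is given by \eqref{eq:BP}. If $r\ge n-2$, then
\begin{align*}
\Tev_{1,n}(Q^r)&=n-2+(-1)^n\delta_n,\\
\Tev_{2,n}(Q^r)&=2(n-2)^2-2(-1)^n\delta_n^2,\\
\Tev_{3,n}(Q^r)&=4(n-2)^3+4(-1)^n\delta_n^3-n(5n-9).
\end{align*}
\end{corollary}

\subsection{Dimension estimate}
The proofs have two ingredients. The first concerns maps that are not \emph{isotropic}, where a map $C\to Q$ is called isotropic if its image lies in a linear space contained in $Q$.

Lian~\cite{L2} determined when a general curve has an unobstructed nondegenerate map to $Q$, and asked whether all families of nondegenerate maps have the expected dimension. We need only a weaker bound, but we need it for degenerate maps as well.

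\begin{theorem}\label{thm:dimension}
Let $e$ be an integer. Outside a constructible set of dimension at most $(r-1)e+g+T-2$, every non-isotropic map $\varphi:C\to Q$ of degree $g-1+e$ satisfies
\[
h^1(C,\varphi^*T_Q)\le\max\{0,g-e\}.
\]
\end{theorem}

The point is that the obstruction space carries a quadratic map, which has no nontrivial zero because of two theorems of Teixidor i Bigas~\cite{T1,T2}.

\subsection{Deformation formula}
We compactify the set of solutions by a Quot scheme $Z(x)$ of isotropic rank one subsheaves of an orthogonal bundle; see Section~\ref{sec:quot}. The linear equations of $Z(x)$ are those used in genus one in \cite[\S2.2]{L2}. The second ingredient says that no part of $Z(x)$ is virtually negligible.

\begin{theorem}\label{thm:deformation}
One can attach a positive integer to each connected component of $Z(x)$ so that these integers sum to $\vTev_{g,n}(Q)$. For an isolated point corresponding to a subbundle, this integer is the length of $Z(x)$ at the point.
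\end{theorem}

We prove this by deforming to a general orthogonal bundle. The idea of comparing subbundles of a general bundle with Gromov--Witten invariants is due to Holla~\cite{Ho}; see \cite{CCH} for the Lagrangian case.

\subsection{Future directions}
For $g\ge4$ and $n<g+T-1$, we prove that the actual count is strictly smaller than the virtual one, but we do not compute it. In that range the isotropic locus of $Z(x)$ has positive dimension, and a formula would require its Segre class.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} recalls the Brill--Noether theory that we use and defines $Z(x)$. Sections~\ref{sec:enum} and~\ref{sec:corr} deduce Theorems~\ref{thm:main} and~\ref{thm:correction} and Corollary~\ref{cor:low} from Theorems~\ref{thm:dimension} and~\ref{thm:deformation}. The latter are proved in Sections~\ref{sec:dim} and~\ref{sec:def}.

\section{Preliminaries}\label{sec:prelim}

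\subsection{Brill--Noether theory}
We write $K$ for the canonical bundle of $C$.

\begin{theorem}\label{thm:BN}
The following hold on a general curve $C$.
\begin{enumerate}[\normalfont(i)]
\item {\normalfont(\cite{Gi,ACGH})} For every line bundle $L$, the map $H^0(L)\otimes H^0(KL^{-1})\to H^0(K)$ is injective. The variety $G^{a-1}_{g-1+e}$ is nonempty if and only if $a(a-e)\le g$, and is then smooth of dimension $g-a(a-e)$.
\item {\normalfont(\cite{T1})} For every line bundle $L$ of degree at most $g+1$, the map $\Sym^2H^0(L)\to H^0(L^2)$ is injective.
\item {\normalfont(\cite{T2})} For every semistable bundle $F$ of rank two and determinant $K$, the map $\Sym^2H^0(F)\to H^0(\Sym^2F)$ is injective.
\end{enumerate}
\end{theorem}

\subsection{Maps to the quadric}
Let $H$ be a vector space and let $f=\sum s_j\otimes v_j\in H\otimes V$, with the $s_j$ independent. The \emph{span} of $f$ is the span of the $v_j$. We put
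\[
\kappa(f)=\sum_{j,k}(v_j\cdot v_k)\,s_js_k\in\Sym^2H.
\]
The rank of $\kappa(f)$ is the rank of the form on the span. In particular, $\kappa(f)=0$ if and only if the span is isotropic. When $\dim H=j\ge1$, the cone $\kappa^{-1}(0)$ therefore has dimension
\begin{equation}\label{eq:nu}
\nu(j)=\max\{aj+o(a):1\le a\le j,\ 2a\le r+2\}.
\end{equation}
The function $\nu$ is strictly increasing.

A map $\varphi:C\to Q$ is an isotropic line subbundle $L^{-1}\subset V\otimes\cO_C$. It is given by a nowhere vanishing $f\in H^0(L)\otimes V$ with $f\cdot f=0$ in $H^0(L^2)$, and it is isotropic if and only if $\kappa(f)=0$. We always write $\deg L=g-1+e$. The bundle $G_\varphi=(L^{-1})^\perp/L^{-1}$ is orthogonal of rank $r$, and
\[
\varphi^*T_Q=L\otimes G_\varphi,\qquad\chi(\varphi^*T_Q)=re.
\]
We use the same notation when $V\otimes\cO_C$ is replaced by an $\SO(V)$-bundle $\cV$. Then $\varphi$ is a section of the quadric bundle $Q(\cV)$, and $T_Q$ is the vertical tangent bundle.

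\subsection{The isotropic Quot scheme}\label{sec:quot}
Let $\ell$ be an isotropic line in the fiber at $p$ of an orthogonal bundle. Let $z$ be a coordinate at $p$. Formally near $p$, write the bundle as $\cO u\oplus\cV_0\oplus\cO u^*$, where $u,u^*$ is a hyperbolic pair orthogonal to $\cV_0$ and $u(p)$ spans $\ell$. The \emph{Hecke modification} along $\ell$ replaces this by
\[
z^{-1}\cO u\oplus\cV_0\oplus z\cO u^*.
\]
The result is an orthogonal bundle depending only on $\ell$. Modifying it along the line spanned by $zu^*$ undoes the operation.

Let $\cV$ be an $\SO(V)$-bundle with isotropic lines $x_i\subset\cV_{p_i}$. Let $E$ be its Hecke modification along all the $x_i$, and put $D=\sum p_i$.

\begin{definition}
We denote by $Z(\cV,x)$ the Quot scheme of isotropic subsheaves $M^{-1}\subset E$, where $M$ is a line bundle of degree $g-1$. A point is \emph{saturated} if $M^{-1}$ is a subbundle. We write $Z(x)$ when $\cV$ is trivial.
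\end{definition}

Thus a point of $Z(x)$ is given by $M$ and a nonzero $f\in H^0(M(D))\otimes V$, up to scale, such that
\begin{equation}\label{eq:Z}
f\cdot f=0,\qquad f(p_i)\in x_i,\qquad \operatorname{ord}_{p_i}(x_i\cdot f)\ge2.
\end{equation}
When $f(p_i)\ne0$, the third condition follows from the first two. So the open subscheme where $f$ vanishes nowhere is the scheme of degree $d$ maps with $\varphi(p_i)=x_i$. We call it the \emph{interior}, and we call its complement the \emph{boundary}. The same terms apply to $Z(\cV,x)$.

Every point of $Z(\cV,x)$ generically determines a section $\varphi$ of $Q(\cV)$. For any section $\varphi$, set
\[
I=\{i:\varphi(p_i)=x_i\},\quad J=\{i:\varphi(p_i)\not\perp x_i\},\quad b=|I|,\quad c=|J|.
\]

\begin{lemma}\label{lem:local}
Let $M_\varphi^{-1}\subset E$ be the line subbundle that agrees generically with $\varphi$. Then
\[
M_\varphi=L\Big(\sum_{i\in J}p_i-\sum_{i\in I}p_i\Big).
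\]
The bundle $G'_\varphi=(M_\varphi^{-1})^\perp/M_\varphi^{-1}$ is the Hecke modification of $G_\varphi$ along the images of the $x_i$ with $i\notin I\cup J$.
\end{lemma}

\begin{proof}
Choose the local decomposition at $p_i$ so that $\varphi$ is spanned by $u$ if $i\in I$, is spanned by $u^*$ if $i\in J$, and lies in $\cV_0$ otherwise. Both statements can then be read off.
\end{proof}

Consequently, $\varphi$ underlies a point of $Z(\cV,x)$ if and only if
\begin{equation}\label{eq:type}
e\le b-c,
\end{equation}
and the point is saturated if and only if equality holds. It is interior if and only if $e=n$. At a saturated point, the tangent and obstruction spaces are $H^0(M\otimes G'_\varphi)$ and $H^1(M\otimes G'_\varphi)$, which have the same dimension.

Inequality \eqref{eq:type} also holds for the restriction to $C$ of a degree $d$ stable map, or stable section, through the $x_i$. Indeed, a rational tail joining $\varphi(p_i)$ to $x_i$ has degree at least one if $i\notin I$, and at least two if $i\in J$. If the domain is singular, then $e<n$ by stability.

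\begin{lemma}\label{lem:count}
Fix $\cV$ and a constructible family $\mathcal N$ of sections of degree $g-1+e$. Let $x$ be general. If some $\varphi\in\mathcal N$ satisfies \eqref{eq:type}, then
\[
\dim\mathcal N\ \ge\ n+(r-1)b-c\ \ge\ n+(r-1)e.
\]
\end{lemma}

\begin{proof}
For fixed $\varphi$, $I$ and $J$, the admissible $x$ have codimension $rb+(n-b-c)$. This gives the first inequality. The second follows from $b\ge e+c$.
\end{proof}

\section{Enumerativity}\label{sec:enum}
In this section and the next, we assume Theorems~\ref{thm:dimension} and~\ref{thm:deformation}.

\subsection{Boundary points}

\begin{proposition}\label{prop:boundary}
Let $n\ge g+T-1$ and let $x$ be general. Then the interior of $Z(x)$ is finite and reduced. If $n\ge g+T$, the boundary is empty. If $n=g+T-1$, every boundary point is saturated, its underlying map spans an isotropic subspace $U$, and it has one of the following types.
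\begin{enumerate}
\item[$(\mathrm A_1)$] $T=r$, the map is constant, $b=0$ and $c=g-1$.
\item[$(\mathrm A_a)$] $\dim U=a$, where $2\le a\le\sqrt g$ and $o(a)=T$, and $e=b=c=0$.
\item[$(\mathrm B)$] $T=r$, $g\ge2$, $\dim U=2$, $e=b=1$ and $c=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exceptional set of Theorem~\ref{thm:dimension} has dimension less than $n+(r-1)e$. By Lemma~\ref{lem:count}, it gives no point of $Z(x)$. The other non-isotropic maps form a family of dimension at most $re+\max\{0,g-e\}$. Since $n>g$, this is less than $n+(r-1)e$ whenever $e<n$. So all boundary points come from isotropic maps.

No two of the $x_i$ are orthogonal, so an isotropic map has $b\le1$. Thus interior points are non-isotropic, and they satisfy $H^1(\varphi^*T_Q)=0$ because $e=n>g$. By generic smoothness of the evaluation map, the interior is finite and reduced.

By Theorem~\ref{thm:BN}(i), the isotropic maps with span of dimension $a$ exist only if $a(a-e)\le g$. They then form a family of dimension
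\begin{equation}\label{eq:iso}
g-1+ae+o(a).
\end{equation}
This includes constant maps, for which $a=1$ and $e=1-g$. Lemma~\ref{lem:count} and the inequality $c\le b-e$ give
\begin{equation}\label{eq:bound}
n\le g-1+o(a)+(a-1)e-(r-2)b.
\end{equation}
Equality in \eqref{eq:bound} forces $c=b-e$, so that the point is saturated.

Suppose $b=0$. Then $e\le0$ and $a^2\le g$. The right side of \eqref{eq:bound} is at most $g-1+T$, with equality only if $o(a)=T$ and $(a-1)e=0$. This gives the types $(\mathrm A_a)$, $a\ge1$.

Suppose $b=1$. If $a=1$, the right side is $g+1$, which is less than $g-1+T$. If $a\ge2$, then $e\le1$ and $a(a-1)\le g$. By \eqref{eq:o}, the right side is at most
\[
g-1+o(a-1)+4-2a\le g-1+T.
\]
Equality throughout gives type $(\mathrm B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $n\ge g+T$. Then $Z(x)$ equals its interior, so Theorem~\ref{thm:deformation} gives $\Tev_{g,n}=\vTev_{g,n}$. A stable map with singular domain in the general fiber would give a map with $e<n$ satisfying \eqref{eq:type}, hence a boundary point of $Z(x)$. So there is none.

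Now let $n\le g+T-1$. By Theorem~\ref{thm:deformation}, the strict inequality follows once we find one boundary point. Consider the projective scheme
\[
\bP=\{(M,[f]):M\in\Pic^{g-1}(C),\ 0\ne f\in H^0(M)\otimes V\}.
\]
The expression $x_i\cdot f(p_i)$ is a section of a line bundle on $\bP$. This line bundle is ample, because duals of normalized Picard bundles are ample \cite[Ch.~VII, \S2]{ACGH}.

Choose $a\le\sqrt g$ with $o(a)=T$. By Theorem~\ref{thm:BN}(i), the pairs whose span is isotropic of dimension $a$ form a nonempty subset of $\bP$ of dimension
\[
(g-a^2)+o(a)+(a^2-1)=g-1+T\ge n.
\]
The $n$ sections therefore have a common zero $(M,[f])$ on its closure. Viewed in $H^0(M(D))\otimes V$, the element $f$ satisfies \eqref{eq:Z} and vanishes along $D$. It is a boundary point. \qed

\section{The first correction term}\label{sec:corr}
In Sections~\ref{sec:trans} and~\ref{sec:proofcorr} we take $n=g+T-1$.

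\subsection{Transversality}\label{sec:trans}
For each type in Proposition~\ref{prop:boundary}, the first inequality of Lemma~\ref{lem:count} is an equality. Hence the variety of triples $(\varphi,p,x)$ of that type has the same dimension as $C^n\times Q^n$. For general $(p,x)$, we may thus treat every boundary point as a general point of a component of this variety. Using Theorem~\ref{thm:BN}(i), we obtain:
\begin{itemize}
\item in type $(\mathrm A_1)$, $M=\cO(\sum_{j\in J}p_j)$ and $h^0(M)=h^0(M(p_i))=1$ for all $i$;
\item in type $(\mathrm A_a)$, $h^0(M)=a$ and no $x_i$ lies in $U$;
\item in type $(\mathrm B)$, $h^0(L)=2$.
\end{itemize}

\begin{lemma}\label{lem:drop}
Let $G$ be an orthogonal bundle of rank $r$ and let $\deg M=g-1$. Suppose $m=h^0(M\otimes G)>0$. If $G'$ is the Hecke modification along a general isotropic line $\ell$ at a general point, then $h^0(M\otimes G')=m-1$.
\end{lemma}

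\begin{proof}
The bundles $G^-=G\cap G'$ and $G^+=G+G'$ are dual to each other. A local section of $G$ lies in $G^-$ if its value at the point is orthogonal to $\ell$. Isotropic lines span the fibers of $G$, so
\[
h^0(M\otimes G^-)=h^0(KM^{-1}\otimes G^-)=m-1.
\]
Riemann--Roch gives $h^0(M\otimes G^+)=m$. Hence $H^0(M\otimes G^+)=H^0(M\otimes G)$, and so $H^0(M\otimes G')=H^0(M\otimes G^-)$.
\end{proof}

\begin{proposition}\label{prop:reduced}
The scheme $Z(x)$ is finite and reduced.
\end{proposition}

\begin{proof}
We must show that $H^0(M\otimes G'_\varphi)=0$ at each boundary point. By Lemma~\ref{lem:local}, the bundle $G'_\varphi$ is obtained from $G_\varphi$ by $n-b-c$ general Hecke modifications. By Lemma~\ref{lem:drop}, it suffices to prove
\[
h^0(M\otimes G_\varphi)=n-b-c.
\]
In type $(\mathrm A_1)$, the bundle $G_\varphi$ is trivial and both sides equal $r$.

In the other types, $M\otimes G_\varphi=\varphi^*T_Q(-\sum_{i\in I}p_i)$, and the inequality $\ge$ follows from \eqref{eq:iso}. For the reverse inequality, filter $G_\varphi$ with graded pieces
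\[
(U\otimes\cO)/L^{-1},\qquad (U^\perp/U)\otimes\cO,\qquad \ker(U^\vee\otimes\cO\to L),
\]
and tensor with $M$.

In type $(\mathrm A_a)$ we have $M=L$ and $U^\vee=H^0(M)$. The first piece becomes $\varphi^*T_{\bP(U)}$, which has $g-1$ sections by Theorem~\ref{thm:BN}(i). The second has $a(r+2-2a)$ sections. The sections of the third form the kernel of $H^0(M)^{\otimes2}\to H^0(M^2)$, which has dimension $\binom a2$ by Theorem~\ref{thm:BN}(ii). The sum is $g-1+o(a)=n$.

In type $(\mathrm B)$, with $I=\{i\}$, the pieces become $L^2(-p_i)$, $L(-p_i)^{\oplus(r-2)}$ and $\cO(-p_i)$. They have $g+(r-2)+0=n-1$ sections in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:correction}}\label{sec:proofcorr}
By Theorem~\ref{thm:deformation} and Proposition~\ref{prop:reduced}, the difference $\vTev_{g,n}-\Tev_{g,n}$ is the number of boundary points. We count them by type. Below, $\xi$ denotes the class of $\cO(1)$ on a projective bundle of lines.

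Let $a\le\sqrt g$ satisfy $o(a)=T$. On $\bP(\cW\otimes V)\to G^{a-1}_{g-1}$, impose the equations
\[
\kappa(f)=0,\qquad x_i\cdot f(p_i)=0\quad(1\le i\le n).
\]
Their number equals the dimension of the space. A solution gives a point of $Z(x)$ that vanishes along $D$, so it has type $(\mathrm A_{a'})$ for some $a'\le a$. Since $a\le h^0(M)=a'$, we have $a'=a$. Conversely, each point of type $(\mathrm A_a)$ comes from exactly one solution.

Near a solution, $f$ has rank $a$ and determines the linear series. So the solution scheme is a subscheme of $Z(x)$, and is reduced. Its length is
\[
\int_{\bP(\cW\otimes V)}\xi^n\prod_{i\le j}(2\xi-w_i-w_j)=N_a.
\]

Now suppose $\epsilon=1$, and count the points of type $(\mathrm B)$ with $I=\{1\}$. The isotropic planes containing $x_1$ form a quadric $Q^{r-2}$. Its universal plane $\mathcal U$ satisfies $\mathcal U/x_1=\cO(-1)$. On the $n$-dimensional variety $\bP(\cW\otimes\mathcal U)\to G^1_g\times Q^{r-2}$, impose
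\[
f(p_1)\in x_1,\qquad x_i\cdot f(p_i)=0\quad(2\le i\le n).
\]
A solution with line bundle $L$ gives a boundary point with $M=L(-p_1)$. It is not of type $(\mathrm A_1)$, since $h^0(M(p_1))\ge2$. It is not of type $(\mathrm A_a)$ with $a\ge2$, since its span would then contain $x_1$. So the solutions are exactly the points of type $(\mathrm B)$ with $I=\{1\}$. They are reduced as before, and their number is
\[
\int_{\bP(\cW\otimes\mathcal U)}\xi^{n-1}(\xi-y)=N'.
\]
There are $n$ choices of $I$. \qed

\subsection{Proof of Corollary~\ref{cor:low}}
For $g\le3$ we have $T=r$. If $r<n-2$, Theorem~\ref{thm:main} applies.

Let $r\ge n-2$. A line bundle of degree $d=n+g-1>2g-2$ has $n$ sections. So any solution lies in the span of the $x_i$. This span cuts out a smooth quadric $Q^{n-2}$ on which the $x_i$ are general. Both solution schemes are reduced, as $n\ge g+1$. Hence
\[
\Tev_{g,n}(Q^r)=\Tev_{g,n}(Q^{n-2}),
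\]
and we may assume $r=n-2$.

For $g=1,2$, we now apply Theorem~\ref{thm:main} and \eqref{eq:BP}. For $g=3$, we apply Theorem~\ref{thm:correction}. Here $N_1=n(n-1)$, and $\int_{G^1_3}(w_1+w_2)=2$ gives $N'=4(n-2)$. Thus $N_1+nN'=n(5n-9)$. \qed

\section{Dimension estimate}\label{sec:dim}
We now prove Theorem~\ref{thm:dimension}. Let $\varphi$ be a non-isotropic map, given by $f\in H^0(L)\otimes V$. Let $L_0\subset L$ be the smallest invertible subsheaf such that $\kappa(f)\in\Sym^2H^0(L_0)$, and write $\deg L_0=g-1+e_0$.

The nonzero tensor $\kappa(f)$ maps to zero in $H^0(L_0^2)$. Hence its rank is at least three, and $e_0\ge3$ by Theorem~\ref{thm:BN}(ii). The exceptional set in Theorem~\ref{thm:dimension} will consist of the maps for which $L_0$ is special.

\subsection{A quadratic map on the obstruction space}

\begin{proposition}\label{prop:nonspecial}
If $H^1(L_0)=0$, then $h^1(\varphi^*T_Q)\le\max\{0,g-e\}$.
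\end{proposition}

\begin{proof}
By Serre duality, the form on $G_\varphi$ gives a homogeneous quadratic map
\[
H^1(\varphi^*T_Q)^\vee=H^0(KL^{-1}\otimes G_\varphi)\longrightarrow H^0(K^2L^{-2}),\qquad\eta\mapsto\eta\cdot\eta.
\]
By Clifford's theorem, the target has dimension at most $\max\{0,g-e\}$. It is therefore enough to show that $\eta\cdot\eta=0$ implies $\eta=0$.

Suppose that $\eta:LK^{-1}\to G_\varphi$ is nonzero and isotropic. Pulling back the surjection $(L^{-1})^\perp\to G_\varphi$ along $\eta$ gives an extension
\[
0\to L^{-1}\to F^\vee\to LK^{-1}\to0
\]
and a map $\Phi:F^\vee\to V\otimes\cO$ of generic rank two with isotropic image. Thus $\det F=K$, and $\kappa(\Phi)\in\Sym^2H^0(F)$ maps to zero in $H^0(\Sym^2F)$. The surjection $F\to L$ sends $\kappa(\Phi)$ to $\kappa(f)\ne0$. By Theorem~\ref{thm:BN}(iii), the bundle $F$ is not semistable.

Let $B\subset F$ be a line subbundle of degree at least $g$. Put
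\[
H'=H^0(B),\qquad H''=H^0(F)/H'\subset H^0(KB^{-1}).
\]
The map $\Sym^2H^0(F)\to H^0(\Sym^2F)$ respects the filtrations defined by $B$, and induces the multiplication maps
\[
\Sym^2H''\to H^0(K^2B^{-2}),\qquad H'\otimes H''\to H^0(K).
\]
These are injective by parts (ii) and (i) of Theorem~\ref{thm:BN}. Hence $\kappa(\Phi)\in\Sym^2H'$.

It follows that $B\to L$ is nonzero and that its image contains $L_0$. So $H^1(B)=0$, and $H''=0$. Then $\Phi\in H^0(B)\otimes V$ has generic rank one, a contradiction.
\end{proof}

\subsection{Special line bundles}
For a line bundle $L$, consider the affine cone
\[
X(L)=\{f\in H^0(L)\otimes V:f\cdot f=0\}.
\]

\begin{lemma}\label{lem:cut}
If $\deg L=g-1+e$ with $e\ge2$, and $h=h^1(L)$, then
\[
\dim X(L)\le\beta_e:=r(e-2)+\nu(h+2).
\]
\end{lemma}

\begin{proof}
In degree at most $g+1$, we have $X(L)=\kappa^{-1}(0)$ by Theorem~\ref{thm:BN}(ii). This proves the case $e=2$. Let $e\ge3$ and argue by induction. Choose a general point $p$, so that $h^1(L(-p))=h^1(L(-2p))=h$. Then
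\[
\dim X(L(-p))\le\beta_{e-1},\qquad\dim X(L(-2p))\le\beta_{e-1}-1.
\]
For $e=3$, the second inequality uses $\nu(h+1)<\nu(h+2)$.

For $\ell\in Q$, let $X_\ell\subset X(L)$ be the cone defined by $f(p)\in\ell$ and $\operatorname{ord}_p(\ell\cdot f)\ge2$. Every $f$ lies in some $X_\ell$. Indeed, take $\ell=[f(p)]$ if $f(p)\ne0$, and otherwise take $\ell$ orthogonal to the derivative of $f$ at $p$. The group $\SO(V)$ permutes the $X_\ell$ transitively, so
\[
\dim X(L)\le r+\dim X_\ell.
\]

On $X_\ell$, the condition $f(p)=0$ is one linear equation. It cuts out the set $Y_\ell$ of those $f\in X(L(-p))$ whose value at $p$, taken in $L(-p)\otimes V$, is orthogonal to $\ell$. For general $\ell$, this orthogonality is a nontrivial condition on each component of $X(L(-p))$ not contained in $X(L(-2p))$. Hence $\dim Y_\ell\le\beta_{e-1}-1$, and
\[
\dim X(L)\le r+1+(\beta_{e-1}-1)=\beta_e.\qedhere
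\]
\end{proof}

\begin{lemma}\label{lem:numerical}
If $h\ge1$ and $h(h+3)\le g$, then
\[
\nu(h+2)-h^2-3(h-1)-2r\le T-1.
\]
\end{lemma}

\begin{proof}
Note that $(h+1)^2\le g$. Let $a$ attain the maximum in \eqref{eq:nu} for $j=h+2$. If $a\le h+1$, then $\nu(h+2)\le(h+1)(h+2)+T$, and the left side is at most $T+5-2r$. If $a=h+2$, then \eqref{eq:o} gives $o(a)\le T+r-3(h+1)$, and the left side is at most $T+4-2h-r$. Both bounds are at most $T-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimension}}
By Proposition~\ref{prop:nonspecial}, it remains to bound the dimension of the set of maps with given values of $e_0\ge3$ and $h=h^1(L_0)\ge1$. By Theorem~\ref{thm:BN}(i), the bundle $L_0$ depends on at most $g-h(h+e_0)$ parameters, and this number is nonnegative. Write $L=L_0(\Delta)$, with $\Delta$ effective of degree $k=e-e_0$.

Fix $L_0$ and $\Delta$. Choose a basis $s_1,\dots,s_{k'}$ of a complement to $H^0(L_0)$ in $H^0(L)$; here $k'\le k$. Let $R$ be the radical of the span of $f$. Modulo $R$, the coordinates of $f$ lie in $H^0(L_0)$, by the definition of $L_0$. Therefore
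\[
f=f_0+\sum_{j=1}^{k'}s_j\otimes u_j,\qquad f_0\in X(L_0),\quad u_j\in R,\quad\kappa(f_0)=\kappa(f).
\]
The span of $f_0$ contains a nondegenerate subspace of dimension three. Each $u_j$ is isotropic and orthogonal to this subspace. So, for given $f_0$, each $u_j$ depends on at most $r-2$ parameters.

Add the parameters of $L_0$, $\Delta$, $f_0$ and the $u_j$, and subtract one for scaling. By Lemma~\ref{lem:cut}, the total is at most
\begin{align*}
&g-h(h+e_0)+k+r(e_0-2)+\nu(h+2)+k(r-2)-1\\
&\qquad=(r-1)e+g-1+\big(\nu(h+2)-h^2-(h-1)e_0-2r\big).
\end{align*}
Since $e_0\ge3$, Lemma~\ref{lem:numerical} bounds this by $(r-1)e+g+T-2$. \qed

\section{Deformation formula}\label{sec:def}

\subsection{A versal family}
Choose a smooth connected variety $S$ with a smooth morphism to the stack $\Bun_{\SO(V)}$ of bundles on $C$. Denote the bundles by $\cV_t$, and assume that one of them is trivial. Let $S^+$ be the smooth connected variety of pairs $(t,x)$, where $x_i$ is an isotropic line in the fiber of $\cV_t$ at $p_i$. The schemes $Z(\cV_t,x)$ are the fibers of a projective morphism
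\[
\pi:\mathcal Z\to S^+.
\]
Hecke modification is an automorphism of the stack of bundles with isotropic lines at the $p_i$. Hence the morphism $S^+\to\Bun_{\SO(V)}$ sending $(t,x)$ to $E$ is also smooth.

\begin{lemma}\label{lem:dense}
The saturated locus $\mathcal Z^\circ\subset\mathcal Z$ is smooth and dense. The map $\pi$ is \'etale on a dense open subset of it.
\end{lemma}

\begin{proof}
The scheme $\mathcal Z$ is smooth over the stack of pairs $(E,M^{-1}\subset E)$. For density, it is enough to deform such a pair so as to remove one zero of the inclusion.

Near a zero of order $k$, choose a formal orthogonal trivialization in which the inclusion is $z^ku$, with $u\in V$ isotropic. Choose isotropic vectors $u^*$ and $u'\ne0$ with $u\cdot u^*=1$ and $u'\perp u,u^*$. The operator
\[
N(v)=(u^*\cdot v)u'-(u'\cdot v)u^*
\]
lies in $\mathfrak{so}(V)$ and has square zero. Reglue $E$ over the punctured disc by $1+\lambda z^{-k}N$, for $\lambda\in\C$. The inclusion becomes $z^ku+\lambda u'$, which has no zero when $\lambda\ne0$.

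Let $P\subset\SO(V)$ be the stabilizer of an isotropic line. The morphisms $\mathcal Z^\circ\to\Bun_P$ and $\Bun_P\to\Bun_{\C^*\times\SO_r}$ are smooth, and their composite records $(M,G'_\varphi)$. So $\mathcal Z^\circ$ is smooth. The map $\pi$ is \'etale wherever $H^0(M\otimes G'_\varphi)=0$, and it remains to see that this open condition is dense in $\Pic^{g-1}\times\Bun_{\SO_r}$.

The smooth stack $\Bun_{\SO_r}$ has two components. One contains $\cO^r$. The other contains $\eta_1\oplus\eta_2\oplus\eta_1\eta_2\oplus\cO^{r-3}$, where $\eta_1,\eta_2$ are $2$-torsion line bundles with nontrivial Weil pairing. After tensoring with a general $M$ of degree $g-1$, neither bundle has sections.
\end{proof}

\begin{lemma}\label{lem:degree}
The degree of $\pi$ is $\vTev_{g,n}(Q)$.
\end{lemma}

\begin{proof}
For a section $\varphi$ of $Q(\cV_t)$, the obstruction map
\[
T_tS\to H^1(\mathfrak{so}(\cV_t))\to H^1(\varphi^*T_Q)
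\]
is surjective. So the scheme of sections of degree at most $d$ over $S$ is smooth. By generic smoothness, the obstruction map is zero for general $t$. For such $t$, all these sections are unobstructed, and those of degree $g-1+e$ form a family of dimension $re$. By Lemma~\ref{lem:count}, for general $(t,x)$ no section with $e<n$ satisfies \eqref{eq:type}.

Consider the moduli space of stable sections of $Q(\cV_t)$ of degree $d$ that send the $i$th marking to $x_i$. It is proper over $S^+$. It carries the usual relative perfect obstruction theory, given by the cohomology of $\varphi^*T_Q$ twisted down by the markings. The virtual degree of its fibers is constant \cite[\S7]{BF}. For the trivial bundle, this degree is $\vTev_{g,n}(Q)$.

By the first paragraph, the general fiber of this moduli space and the general fiber of $\pi$ both equal the interior of $Z(\cV_t,x)$. By Lemma~\ref{lem:dense}, it consists of reduced unobstructed points. So their number is the virtual degree.
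\end{proof}

\subsection{Proof of Theorem~\ref{thm:deformation}}
The scheme $Z(x)$ is a fiber of $\pi$. Let $\Omega\subset S^+$ be a small analytic ball around the corresponding point. By properness, $\pi^{-1}(\Omega)$ is a disjoint union of open sets, one for each connected component of $Z(x)$, and each is proper over $\Omega$.

By Lemma~\ref{lem:dense}, each of these open sets contains a point at which $\pi$ is \'etale. So each has positive degree over $\Omega$. By Lemma~\ref{lem:degree}, the degrees sum to $\vTev_{g,n}(Q)$. Near an isolated saturated point, $\pi$ is a finite map between smooth spaces of the same dimension. It is therefore flat there, and its degree is the length of the fiber. \qed

\end{document}
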